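# Nonperturbative Path Integrals and the Homological Perturbation Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homological perturbation lemma expresses the Batalin–Vilkovisky path integral through the inverse of an operator $1-\delta K$. The geometric series for this inverse is the Feynman expansion, which in general diverges. We instead truncate the operator at normal-ordered degree $N$, invert it exactly, and prove that the result converges to the actual path integral at a stretched exponential rate. This holds at every coupling for polynomial interactions in finitely many variables with positive leading part, and for $P(\phi)_2$ quantum field theory in a bounded region. At weak coupling it holds for $P(\phi)_2$ uniformly in the volume and on the whole plane. As an application we obtain convergent approximations to nonperturbative minimal models of quantum $L_\infty$ algebras.

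## 1 Introduction

Doubek, Jurčo and Pulmann [DJP] showed that the homological perturbation lemma (HPL) computes the perturbative Batalin–Vilkovisky (BV) integral, and with it the minimal model of a quantum $L_\infty$ algebra. Their normalized integral can be written as
$$Z=P_1(1-\delta K_1)^{-1}.$$
Here $P_1$ is the Gaussian expectation, $K_1$ is a contracting homotopy of the free quantum theory, and $\delta=\{S_{\rm int},-\}$. The inverse is understood as a formal series.

The algebra behind the HPL needs only an inverse, however it is obtained. Konosu and Okawa [KO] therefore proposed that a formula of this kind could define correlation functions at finite coupling. They tested this numerically for integrals in one variable, by inverting truncations of the operator. Such a truncation amounts to closing the Schwinger–Dyson hierarchy. Its convergence is known for the even quartic integral in one variable, by continued fractions [GGG, FGL]. We know of no corresponding theorem for a continuum field theory with polynomial interaction. In fact, we will see that the truncation of [KO] fails as soon as a cubic term is added.

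We show that the proposal becomes a theorem if one truncates in the *normal-ordered* degree. Let $Z_N$ be the functional obtained by inverting the compression of $1-\delta K_1$ to Wick polynomials of degree at most $N$. We prove that
$$\big|Z_N(f)-\langle f\rangle\big|\le C_f\,e^{-cN^\tau},\qquad c,\tau>0,$$
where $\langle f\rangle$ is the expectation in the interacting measure, in two situations.

* **Arbitrary coupling (Theorem 1).** The estimate holds for every stable polynomial interaction on a Gaussian space of finite or infinite dimension. This includes $P(\phi)_2$ in a bounded region, without ultraviolet cutoff. No convexity or symmetry is assumed.
* **Infinite volume (Theorem 2).** For weakly coupled $P(\phi)_2$, and for weakly coupled lattice models in every dimension, the constants do not depend on the volume. The truncated equations can be solved directly in infinite volume, and their solutions converge to the infinite-volume Schwinger functions.

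In both cases the full operator $1-\delta K_1$ is invertible on a completed space of observables. Thus the HPL formula constructs an interacting quantum field theory on $\mathbb R^2$, although its perturbation series diverges [Ja]. The proof uses neither cluster expansions nor correlation inequalities.

The starting point is that the perturbation, although unbounded, has a sign. After normal ordering, its symmetric part is multiplication by another stable interaction. The main work is to find a Hilbert norm which is compatible with the truncation and in which this positivity survives the infinite-volume limit.

### 1.1 Organization of the paper

Section 2 defines the truncated path integral and the class of interactions. Section 3 constructs the norms and proves the energy estimate. Section 4 proves the convergence theorems and applies them to minimal models. Section 5 compares the results with earlier work.

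### 1.2 Notation and conventions

Hilbert spaces are real and separable, and tensor products carry the Hilbert–Schmidt norm. For a Hilbert-valued random variable $h$, we write $|h|$ for its pointwise norm, $\|h\|$ for its $L^2$ norm and $\|h\|_{L^p}$ for its $L^p$ norm. A numerical subscript, as in $\|h\|_\lambda$, always refers to the weighted norms of Section 3. The orthogonal projection onto a subspace $\mathfrak k$ is $p_{\mathfrak k}$.

On $\mathbb Z^r\subset\mathbb R^r$ we use the supremum norm and put $\langle x\rangle=1+|x|$. Positive constants $C,c$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We set $\hbar=1$ except in Section 4.4.

## 2 Batalin–Vilkovisky formalism on a Gaussian space

### 2.1 Gaussian calculus

We recall some standard facts [Nu, Si]. Let $\xi(v)$, $v\in\mathfrak h$, be the centered Gaussian process whose covariance is the scalar product of a Hilbert space $\mathfrak h$. Its expectation is $\mathbb E$.

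Let $\mathcal P_N\subset L^2$ be the closure of the polynomials in $\xi$ of degree at most $N$, and let $\Pi_N$ be the orthogonal projection onto it, with $\Pi_N=0$ for $N<0$. The space $\mathcal P_n\ominus\mathcal P_{n-1}$ of Wick polynomials of degree $n$ is the $n$-th *chaos*. We call the elements of the algebra $\mathcal P=\bigcup_N\mathcal P_N$ *polynomials*, and use the same notation for Hilbert-valued ones.

Let $D$ be the gradient, with $D\xi(v)=v$. The *number operator* $\mathcal N=D^*D$ equals $n$ on the $n$-th chaos. We let $\mathcal N^{-1}$ vanish on constants.

Nelson's hypercontractive estimate says that $\|h\|_{L^p}\le(p-1)^{N/2}\|h\|$ for $h\in\mathcal P_N$ and $p\ge2$. Hölder's inequality with exponents $2N+2$ and $2+2/N$ then gives
$$\big\|\,|F|\,|h|\,\big\|\le C_dN^{d/2}\|F\|\,\|h\|,\qquad F\in\mathcal P_d,\quad h\in\mathcal P_N,\quad N\ge1.\tag{1}$$

Gross's logarithmic Sobolev inequality [Gr] says that
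$$\mathbb E\big[|h|^2\log(|h|^2/\|h\|^2)\big]\le2\|Dh\|^2.$$
Together with the entropy inequality, it gives, for a real random variable $G$ and $p>0$,
$$\mathbb E\big[G|h|^2\big]\le\frac2p\|Dh\|^2+\frac1p\big(\log\mathbb Ee^{pG}\big)\|h\|^2.\tag{2}$$
Call $G$ *$\mathfrak k$-measurable* if it depends only on the restriction of $\xi$ to a closed subspace $\mathfrak k$. For such $G$, conditioning on the variables in $\mathfrak k^\perp$ shows that (2) holds with $p_{\mathfrak k}D$ in place of $D$.

### 2.2 The truncated path integral

Take the action $S=-\frac12|\xi|^2-U$ with $U\in\mathcal P_d$, $d\ge2$. The BV complex has the polynomials in degree $0$. In degree $-1$ it has the $\mathfrak h$-valued polynomials, which are the functions linear in the antifields. Between these degrees, the free quantum differential and the interaction are
$$Q_1=\Delta+\{S_{\rm free},-\}=-D^*,\qquad\delta=\{-U,-\}=-\langle DU,\,\cdot\,\rangle_{\mathfrak h}.$$

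In [DJP] one starts from a projection $P$ and a homotopy $K$ for the classical free theory. Perturbing by $\Delta$ gives $P_1=\mathbb E$ and $K_1=K(1-\Delta K)^{-1}$. For $f$ of degree $0$, the element $K_1f$ is a gradient and $Q_1K_1f=\mathbb Ef-f$. Hence $K_1=D\mathcal N^{-1}$, a formula which also makes sense in infinite dimensions. The formal normalized path integral is
$$P\big(1-(\Delta+\delta)K\big)^{-1}=P_1(1-\delta K_1)^{-1}.$$
Only degree $0$ contributes to it. There
$$M:=1-\delta K_1=1+B\mathcal N^{-1},\qquad Bf:=\langle DU,Df\rangle_{\mathfrak h}.$$
The operator $B$ maps $\mathcal P_N$ to $\mathcal P_{N+d-2}$.

**Definition 1.** The **$N$-th section** of $M$ is $M_N=\Pi_NM|_{\mathcal P_N}$. When it is invertible, the **truncated path integral** is
$$Z_N=\mathbb E\,M_N^{-1}\Pi_N.$$

It is convenient to put
$$L=\mathcal N+B,\qquad A=\mathbb E+L=M(\mathbb E+\mathcal N),\qquad A_N=\Pi_NA|_{\mathcal P_N}.$$
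Then $M_N$ is invertible if and only if $A_N$ is, and $Z_N=\mathbb EA_N^{-1}\Pi_N$.

**Remark 1.** The functional $Z_N$ is characterized by
$$Z_N(1)=1,\qquad Z_N(Lu)=0\ \text{ for }u\in\mathcal P_N,\qquad Z_N=Z_N\Pi_N.$$
These are the symmetrized Schwinger–Dyson equations up to order $N$, closed by setting the Wick-ordered correlation functions of higher order to zero. For a continuum field theory they form a finite system of linear integral equations.

We will use two integrations by parts. First, for a Hilbert-valued polynomial $h$,
$$\langle h,Bh\rangle=\tfrac12\mathbb E\langle DU,D|h|^2\rangle_{\mathfrak h}=\tfrac12\mathbb E\big[(\mathcal NU)|h|^2\big].\tag{3}$$
Second, suppose that $e^{-U}\in L^p$ for all $p<\infty$, and define the interacting expectation
$$\nu(f)=\mathbb E[fe^{-U}]\,/\,\mathbb Ee^{-U}.$$
Then
$$\nu(h\,Lf)=\nu\big(\langle Dh,Df\rangle_{\mathfrak h}\big)\tag{4}$$
for $f\in\mathcal P$, whenever $h$ and $Dh$ lie in every $L^p$, $p<\infty$. In particular $\nu L=0$, so $\nu A=\mathbb E$.

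### 2.3 The role of normal ordering

One could instead truncate $1-(\Delta+\delta)K$ in the basis of ordinary monomials, as in [KO]. We show that this can fail even for a strictly convex potential in one variable.

Let $v(x)=\frac12x^2+\frac a3x^3+\frac b4x^4$ with $b>0$. The moments of $e^{-v}dx$ satisfy
$$\mu_{k+1}+a\mu_{k+2}+b\mu_{k+3}=k\mu_{k-1},\qquad k\ge0.\tag{5}$$
The monomial truncation imposes $\mu_0=1$, Equation (5) for $k<N$, and $\mu_{N+1}=\mu_{N+2}=0$.

**Lemma 1.** *If $a\ne0$, there is no sequence of such truncated solutions, with $N\to\infty$, for which $(\mu_1,\mu_2)$ converges to the first two normalized moments of $e^{-v}dx$ on $\mathbb R$.*

*Proof.* By reflection, assume $a>0$. Put $I_j(k)=\int_0^{i^j\infty}x^ke^{-v(x)}dx$ for $j=0,1,2,3$. If $\sum c_j=0$, then $\mu_k=\sum c_jI_j(k)$ solves (5).

This map from $(c_j)$ to solutions is injective. Indeed, suppose all $\mu_k$ vanish, and put
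$$\Phi(z)=\sum_jc_j\int_0^{i^j\infty}\frac{e^{-v(x)}}{x-z}\,dx.$$
Integration by parts shows that $\Phi'+v'\Phi$ is a polynomial whose coefficients are linear in $\mu_0,\mu_1,\mu_2$, so it vanishes. Thus $\Phi$ is a multiple of $e^{-v}$ in each open quadrant. Along the bisectors $\Phi\to0$ while $|e^{-v}|\to\infty$. Hence $\Phi=0$, and its jumps across the four rays give $c_j=0$.

The complex solution space of (5) has dimension three, so $(c_j)\mapsto(\mu_0,\mu_1,\mu_2)$ is an isomorphism. For $j\ne2$ we have $|e^{-v(i^jt)}|/e^{-v(-t)}\to0$ as $t\to+\infty$, and therefore $I_j(k)/I_2(k)\to0$ as $k\to\infty$.

A truncated solution extends to a solution of (5), and the condition $\mu_{N+1}=0$ gives $|c_2|\le o(1)\sum_{j\ne2}|c_j|$. Every limit thus has $c_2=0$. The integral over $\mathbb R$ has $c_2\neq0$. ∎

### 2.4 Stable interactions

**Definition 2.** For $U\in\mathcal P_d$ put $R_U=\sum_{j=2}^d|D^jU|$. We call $U$ **stable**, with exponent $\eta>0$, if for all $0<p<\infty$
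$$\mathbb Ee^{-pU}<\infty,\qquad\mathbb E\exp\big(p(R_U^{1+\eta}-\mathcal NU)\big)<\infty.$$

For the $P(\phi)_2$ model, take $\mathfrak h=L^2(\mathbb R^2)$ and $\omega=(m_0^2-\nabla^2)^{1/2}$ with $m_0>0$. The free field is $\phi(h)=\xi(\omega^{-1}h)$. From now on, $P$ denotes a real polynomial of even degree $d$ with positive leading coefficient.

**Lemma 2.** *The following interactions are stable with $\eta=1/d$:*

1. *a polynomial of degree $d$ on $\mathbb R^n$ whose leading homogeneous part is positive away from the origin;*
2. *$U=\int_\Omega{:}P(\phi(z)){:}\,dz$, for a bounded measurable set $\Omega\subset\mathbb R^2$.*

*Proof.* Put $q=1+1/d$, so that $(d-2)q<d$. In the first case, $U$ and $\mathcal NU$ are bounded below by $c|x|^d-C$, while $R_U\le C(1+|x|)^{d-2}$. This proves the claim.

In the second case we follow Nelson's argument. Let $\phi_\kappa$ be the field mollified at scale $1/\kappa$, for $\kappa\ge2$, and let $U_\kappa$ be the corresponding interaction. We use three standard facts [Si, Chapter V; GJ, Chapter 8]. The variance of $\phi_\kappa(z)$ is $O(\log\kappa)$. Its covariance function $\Gamma_\kappa$ is bounded in each $L^p(\mathbb R^2)$, $p<\infty$, uniformly in $\kappa$. Finally, $\|U-U_\kappa\|\le C\kappa^{-\epsilon}$ for some $\epsilon>0$.

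Put $F_j={:}P^{(j)}(\phi_\kappa){:}$. By Hölder's inequality,
$$|D^jU_\kappa|^2=\iint_{\Omega\times\Omega}F_j(z)F_j(z')\Gamma_\kappa(z-z')^j\,dz\,dz'\le C\|F_j\|_{L^q(\Omega)}^2.$$
Hence
$$R_{U_\kappa}^q\le C\int_\Omega\big(|\phi_\kappa|+\sqrt{\log\kappa}\big)^{(d-2)q}.$$
Applying $\mathcal N$ to $U_\kappa$ replaces $P(t)$ by $tP'(t)$. So both $U_\kappa$ and $\mathcal NU_\kappa$ are at least $c\int_\Omega|\phi_\kappa|^d-C(\log\kappa)^{d/2}$. It follows that $-U_\kappa$ and $2^qR_{U_\kappa}^q-\mathcal NU_\kappa$ are at most $C(\log\kappa)^{d/2}$.

By hypercontractivity, the random variable
$$|U-U_\kappa|+|\mathcal N(U-U_\kappa)|+R_{U-U_\kappa}$$
has $L^p$ norm at most $Cp^{d/2}\kappa^{-\epsilon}$. It therefore exceeds $1$ with probability at most $C\exp(-c\kappa^{2\epsilon/d})$. Outside this event, $-U$ and $R_U^q-\mathcal NU$ are at most $C(\log\kappa)^{d/2}$. Each of them thus exceeds a large number $t$ with probability at most $C\exp(-ce^{ct^{2/d}})$, which gives all the required exponential moments. ∎

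To treat infinite volume, we need to say where an interaction is located.

**Definition 3.** Let $\mathfrak h=\bigoplus_{e\in\mathbb Z^r}\mathfrak h_e$, with projections $p_e$. A **local family** consists of polynomials $V_x\in\mathcal P_d$, $x\in\mathbb Z^r$, with the following properties.

1. The $V_x$ are stable with a common exponent $\eta$. Writing $R_x=R_{V_x}$, the numbers $\|V_x\|$ and $\mathbb E\exp(R_x^{1+\eta}-\mathcal NV_x)$ are bounded uniformly in $x$.
2. Each $V_x$ is $\mathfrak k_x$-measurable, where the subspaces $\mathfrak k_x$ satisfy, for every $q$,
$$\|p_ep_{\mathfrak k_x}\|\le C_q\langle e-x\rangle^{-q}.\tag{6}$$

**Lemma 3.** *Let $\square_x=x+[0,1)^2$ and $\mathfrak h_x=L^2(\square_x)$. Then $V_x=\int_{\square_x}{:}P(\phi(z)){:}\,dz$ is a local family. So is $V_x=P(\phi_x)$ for the massive free field on $\mathbb Z^r$.*

*Proof.* The first condition follows from Lemma 2 and translation invariance.

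For a bounded open set $\Omega$, let $\mathfrak k(\Omega)$ be the closure of $\omega^{-1}L^2(\Omega)$. Choose $\zeta\in C_c^\infty$ equal to $1$ on $\Omega$. For $\psi\in\omega^{-1}L^2(\Omega)$ and $\chi\in\mathfrak h_e$ we have $\langle\chi,\psi\rangle=\langle\omega\zeta\omega^{-1}\chi,\psi\rangle$. Thus
$$|p_{\mathfrak k(\Omega)}\chi|\le C\|\zeta\omega^{-1}\chi\|_{H^1}.$$
The kernel of $\omega^{-1}$ at Euclidean distance $t$ is $e^{-m_0t}/2\pi t$. So $\|p_ep_{\mathfrak k(\Omega)}\|$ decays exponentially in $|e|$. Now take $\mathfrak k_x=\mathfrak k(x+\Omega)$, with $\Omega$ a neighbourhood of the closed unit square.

On the lattice, $\mathfrak k_x$ is spanned by $\omega^{-1}\delta_x$, which decays exponentially away from $x$. ∎

A single stable $U$ is also a local family: take $\mathfrak h_0=\mathfrak k_0=\mathfrak h$ and $V_0=U$, and let all the other spaces and interactions be zero. We call this the **one-cell case**.

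## 3 The energy estimate

Fix a local family and put
$$s=r+1,\qquad\sigma=d(1+1/\eta),\qquad\tau=1/(\sigma+1),$$
$$B_xf=\langle DV_x,Df\rangle_{\mathfrak h},\qquad D_e=p_eD,\qquad D^x=p_{\mathfrak k_x}D.$$
The constants in this section depend only on the family. They are uniform in $x$ and in a parameter $\lambda\in[1,2]$.

### 3.1 Weights

Let $Y=(y_1,\dots,y_k)$ be a tuple of points of $\mathbb Z^r$, with repetitions allowed. We write $|Y|=k$, and $Y_e$ for the multiplicity of $e$ in $Y$. Concatenation is denoted by $+$. Sums and products over $y\in Y$ count multiplicities. Define
$$m_Y(x)=\sum_{y\in Y}\langle x-y\rangle^{-s},\qquad\ell_Y(x)=\min_{y\in Y\cup\{0\}}\langle x-y\rangle.$$
The first function measures the density of $Y$ near $x$, and the second the distance from $x$ to $Y\cup\{0\}$. Let $\mathsf B(Y,t)$ be the $t$-neighbourhood of $Y$ in $\mathbb R^r$.

**Definition 4.** The **weight** of $Y$ is
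$$w(Y)=\lambda^{|Y|}\,T(Y)^s\prod_{y\in Y}m_Y(y)^{-\sigma},\qquad\log T(Y)=\int_1^\infty\frac{\operatorname{vol}\big(\mathsf B(Y,t)\setminus\mathsf B(0,t)\big)}{(2t)^r}\frac{dt}t.$$

Thus $w$ is symmetric and $w(\emptyset)=1$. The factor $T$ will control sums over the volume, and the product will control large fields. Beyond this, we use only the following property.

**Lemma 4.** *For all $Y$ and $y$,*
$$\frac{w(Y+y)}{w(Y)}\asymp\frac{\ell_Y(y)^s}{(1+m_Y(y))^\sigma}.\tag{7}$$
*Moreover, there is $q_0$ such that for all tuples $X,I$ with $1\le|I|\le d$ and all points $e,x$,*
$$\frac{w(X+I)}{w(X+e)}\le C\prod_{y\in I+e}\langle y-x\rangle^{q_0}.\tag{8}$$

*Proof.* Put $\rho=\ell_Y(y)-1$. Adding $y$ increases the volume ratio in Definition 4 by a number in $[0,1]$. This number is $1$ if $2t\le\rho$, and it is always at most $r\rho/2t$. Integration gives $T(Y+y)/T(Y)\asymp\ell_Y(y)$.

Adding $y$ multiplies $\prod_{z\in Y}m_Y(z)$ by
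$$(1+m_Y(y))\prod_{z\in Y}\Big(1+\frac{\langle y-z\rangle^{-s}}{m_Y(z)}\Big).$$
Since $m_Y(z)\ge Y_z$, the last product lies between $1$ and $\exp\sum_{e\in\mathbb Z^r}\langle e\rangle^{-s}$. This proves (7).

The triangle inequality gives
$$\ell_X(y)\le\langle y-e\rangle\ell_X(e),\qquad1+m_X(e)\le\langle y-e\rangle^s(1+m_X(y)).$$
If $y_1$ is the first point of $I$, then (7) yields $w(X+y_1)/w(X+e)\le C\langle y_1-e\rangle^{s+s\sigma}$. Each further point $y$ of $I$ contributes a factor of at most $C\langle y-y_1\rangle^s$. This gives (8). ∎

### 3.2 Observables

For a polynomial $f$, put $f_Y=D_{y_1}\cdots D_{y_k}f$. We abbreviate
$$\sum_Y{}'=\sum_{k\ge0}\frac1{k!}\sum_{Y\in(\mathbb Z^r)^k}.$$
For a nonnegative function $G$ which is symmetric in each of its two tuples,
$$\sum_Y{}'\sum_{I\subset Y}G(Y-I,I)=\sum_X{}'\sum_I{}'G(X,I).\tag{9}$$
Here $I\subset Y$ runs over subsets of the positions in $Y$.

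**Definition 5.** Put
$$\langle f,h\rangle_\lambda=\sum_Y{}'w(Y)\langle f_Y,h_Y\rangle.$$
The space of **observables** of degree at most $N$ is the Hilbert space
$$\mathcal O_N=\{f\in\mathcal P_N:\|f\|_\lambda<\infty\}.$$
As a set it does not depend on $\lambda$. Let $\mathcal O=\bigcup_N\mathcal O_N$, and let $\overline{\mathcal O}\subset L^2$ be its completion in the family of norms with $1\le\lambda<2$.

We have $\|f\|\le\|f\|_\lambda$. Different chaoses are orthogonal for $\langle\,,\rangle_\lambda$, so **the truncation $\Pi_N$ is still an orthogonal projection**. Since $(\mathcal Nf)_Y=(\mathcal N+|Y|)f_Y$,
$$\langle f,\mathcal Nf\rangle_\lambda=\sum_Y{}'w(Y)\big(|Y|\,\|f_Y\|^2+\|Df_Y\|^2\big).\tag{10}$$

In the one-cell case, $\mathcal O_N=\mathcal P_N$. In general, (7) gives $w(Y)\le C^{|Y|}\prod_{y\in Y}\langle y\rangle^s$. By the proof of Lemma 3, for $P(\phi)_2$ the space $\mathcal O$ therefore contains all $\mathfrak k(\Omega)$-measurable polynomials with $\Omega$ bounded. In particular it contains all products of fields and Wick powers smeared with functions in $C_c^\infty$.

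**Lemma 5.** *For $1\le\lambda<\lambda'\le2$ there are $C,c>0$, depending also on $\lambda,\lambda'$, such that*
$$\|(1-\Pi_N)f\|_\lambda\le Ce^{-cN^\tau}\|f\|_{\lambda'}.$$

*Proof.* By orthogonality, we may assume that $f$ lies in the $n$-th chaos, $n>N$. Let $t_k$ be the contribution of the tuples of length $k$ to $\|f\|_\lambda^2$. For $|Y|=k\le n$ we have
$$(n-k)\|f_Y\|^2=\sum_e\|f_{Y+e}\|^2,\qquad w(Y)\le C(k+1)^\sigma w(Y+e).$$
Hence $(n-k)t_k\le C(k+1)^{\sigma+1}t_{k+1}$. For $j=\lfloor cn^\tau\rfloor$ with $c$ small, it follows that $t_0\le t_1\le\dots\le t_j$. Therefore
$$\|f\|_\lambda^2\le(j+1)\sum_{k\ge j}t_k\le(j+1)(\lambda/\lambda')^j\|f\|_{\lambda'}^2.\qquad∎$$

**Definition 6.** The **local energy** of $f\in\mathcal O$ at $x$ is
$$\mathcal E_x(f)=\sum_Y{}'w(Y)\Big[\big(\ell_Y(x)^{-s}+m_Y(x)+m_Y(x)^\sigma\big)\|f_Y\|^2+\ell_Y(x)^s\|D^xf_Y\|^2\Big].$$

The next lemma is the reason that no factor of the volume will appear.

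**Lemma 6.** *For $f\in\mathcal O$ and $1\le a\le\sigma+1$,*
$$\sum_Y{}'w(Y)\|f_Y\|^2\sum_xm_Y(x)^a\le C\langle f,\mathcal Nf\rangle_\lambda,\tag{11}$$
$$\sum_x\mathcal E_x(f)\le C\langle f,(1+\mathcal N)f\rangle_\lambda.\tag{12}$$

*Proof.* The function $m_Y$ is the convolution of $e\mapsto Y_e$ with a summable kernel. By Young's inequality,
$$\sum_xm_Y(x)^a\le C\sum_eY_e^{\sigma+1}.$$
The points with $Y_e=1$ contribute at most $|Y|$ to the last sum, and are controlled by the first term of (10). By (9), the second term of (10) equals
$$\sum_Y{}'w(Y)\|f_Y\|^2\sum_{y\in Y}\frac{w(Y-y)}{w(Y)}.$$
If $Y_e\ge2$, then $\ell_{Y-e}(e)=1$, so (7) gives $w(Y-e)/w(Y)\ge cY_e^\sigma$. This ratio occurs $Y_e$ times in the inner sum. This proves (11).

For (12), the terms containing $m_Y(x)$ and $m_Y(x)^\sigma$ are covered by (11). Also
$$\sum_x\ell_Y(x)^{-s}\le\sum_x\big(\langle x\rangle^{-s}+m_Y(x)\big)\le C(1+|Y|).$$
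It remains to treat the gradient term. By (6) and the Cauchy–Schwarz inequality,
$$\|D^xf_Y\|^2\le C\sum_e\langle x-e\rangle^{-2s}\|f_{Y+e}\|^2.$$
Using $\ell_Y(x)\le\langle x-e\rangle\ell_Y(e)$ and then (7), we get
$$w(Y)\sum_x\ell_Y(x)^s\|D^xf_Y\|^2\le C\sum_ew(Y)\ell_Y(e)^s\|f_{Y+e}\|^2\le C\sum_ew(Y+e)\,m_{Y+e}(e)^\sigma\|f_{Y+e}\|^2.$$
By (9), summing the right side over $Y$ gives
$$C\sum_Y{}'w(Y)\|f_Y\|^2\sum_eY_e\,m_Y(e)^\sigma.$$
Since $Y_e\le m_Y(e)$, we can apply (11) with $a=\sigma+1$. ∎

### 3.3 Bounds on the perturbation

We first localize the stability condition.

**Lemma 7.** *For a Hilbert-valued polynomial $h$ and $0\le\theta\le1$,*
$$\mathbb E\big[(\theta R_x^{1+\eta}-\mathcal NV_x)|h|^2\big]\le C\big(\|D^xh\|^2+\|h\|\,\|D^xh\|+\theta\|h\|^2\big).$$

*Proof.* Both sides are affine in $\theta$, so it suffices to treat the endpoints. For $\theta=1$ the claim is (2), since $R_x$ and $\mathcal NV_x$ are $\mathfrak k_x$-measurable.

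For $\theta=0$, write $h=h_0+h_1$, where $h_0$ is obtained by integrating out the variables in $\mathfrak k_x$. The Gaussian Poincaré inequality gives $\|h_1\|\le\|D^xh\|$. The variable $\mathcal NV_x$ has mean zero and is independent of $h_0$. Therefore
$$\mathbb E\big[(\mathcal NV_x)|h_0|^2\big]=0,\qquad\big|\mathbb E\big[(\mathcal NV_x)\langle h_0,h_1\rangle\big]\big|\le\|\mathcal NV_x\|\,\|h_0\|\,\|h_1\|.$$
Finally, (2) gives $-\mathbb E[(\mathcal NV_x)|h_1|^2]\le C(\|D^xh_1\|^2+\|h_1\|^2)\le C\|D^xh\|^2$. ∎

Next we commute $B_x$ past the derivatives in the norm.

**Lemma 8.** *For $f,h\in\mathcal O$,*
$$\sum_Y{}'w(Y)\,\mathbb E\big[|h_Y|\,|(B_xf)_Y-B_x(f_Y)|\big]\le C\sum_Y{}'w(Y)\big(m_Y(x)+m_Y(x)^d\big)\,\mathbb E\big[R_x(|f_Y|^2+|h_Y|^2)\big].$$

*Proof.* By the Leibniz rule, up to the order of the tensor factors,
$$(B_xf)_Y-B_x(f_Y)=\sum_{\substack{I\subset Y\\1\le|I|<d}}\ \sum_e\big\langle(V_x)_{I+e},\,f_{Y-I+e}\big\rangle_{\mathfrak h_e}.$$
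At least two derivatives fall on $V_x$, and $D^jV_x$ takes values in $\mathfrak k_x^{\otimes j}$. So (6) gives, for every $q$,
$$|(V_x)_{I+e}|\le C_qR_x\prod_{y\in I+e}\langle y-x\rangle^{-q}.$$
Put $F_Y=w(Y)^{1/2}|f_Y|$ and $H_Y=w(Y)^{1/2}|h_Y|$. Apply (9) and (8), and take $q=s+q_0/2$. The left side of the lemma is then at most
$$C\sum_X{}'\ \sum_{1\le|I|<d}{}'\ \sum_e\ \prod_{y\in I+e}\langle y-x\rangle^{-s}\;\mathbb E\big[R_x(F_{X+e}^2+H_{X+I}^2)\big].$$

In the term with $F$, the sum over $I$ is bounded by a constant. Equation (9) turns the remaining sums into $\sum_Y'm_Y(x)\,\mathbb E[R_xF_Y^2]$.

In the term with $H$, the sum over $e$ is bounded by a constant. After applying (9), the coefficient of $\mathbb E[R_xH_Y^2]$ is at most $C\sum_{j=1}^{d-1}m_Y(x)^j$. ∎

**Lemma 9 (Energy estimate).** *Let $f\in\mathcal O_N$, $N\ge1$. For every $\Lambda\subset\mathbb Z^r$, the sum $B_\Lambda f=\sum_{x\in\Lambda}B_xf$ converges unconditionally in $\mathcal O_{N+d}$, and*
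$$\|B_\Lambda f\|_\lambda\le CN^{d/2+1}\|f\|_\lambda,\tag{13}$$
$$\langle f,B_\Lambda f\rangle_\lambda\ge-C_*\langle f,(1+\mathcal N)f\rangle_\lambda.\tag{14}$$
*The constants do not depend on $N$ or $\Lambda$. In the one-cell case, for every $\epsilon>0$ there is $C_\epsilon$, independent of $N$, such that*
$$\langle f,B_0f\rangle_\lambda\ge-\epsilon\langle f,\mathcal Nf\rangle_\lambda-C_\epsilon\|f\|_\lambda^2.\tag{15}$$

*Proof.* *Upper bound.* Let $h\in\mathcal O_{N+d}$. By (1), $\|B_x(f_Y)\|\le CN^{d/2}\|D^xf_Y\|$. Hence
$$|\langle h_Y,B_x(f_Y)\rangle|\le CN^{d/2}\big(\ell_Y(x)^{-s}\|h_Y\|^2+\ell_Y(x)^s\|D^xf_Y\|^2\big).$$
Use (1) also on the right side of Lemma 8. Since $\sigma\ge d$,
$$\sum_Y{}'w(Y)\,|\langle h_Y,(B_xf)_Y\rangle|\le CN^{d/2}\big(\mathcal E_x(h)+\mathcal E_x(f)\big).$$
Replacing $(h,f)$ by $(th,f/t)$ and optimizing in $t$ improves the right side to
$$CN^{d/2}\mathcal E_x(h)^{1/2}\mathcal E_x(f)^{1/2}.$$

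Let $\Lambda$ be finite. Take for $h$ the conditional expectation of $B_\Lambda f$ given the variables in finitely many of the spaces $\mathfrak h_e$. Then $h\in\mathcal O_{N+d}$ and $\sum_Y'w(Y)\langle h_Y,(B_\Lambda f)_Y\rangle=\|h\|_\lambda^2$. Sum the last bound over $x\in\Lambda$, and use Cauchy–Schwarz and (12) for $h$. Letting the finite set of spaces exhaust $\mathfrak h$, we obtain from Fatou's lemma
$$\|B_\Lambda f\|_\lambda^2\le CN^{d+1}\sum_{x\in\Lambda}\mathcal E_x(f).$$
By (12), this proves both unconditional convergence and (13).

*Lower bound.* Write $m=m_Y(x)$ and $\theta=\min(1,m)$. Then $m+m^d\le2\theta\max(1,m)^d$. Young's inequality, with exponents $1+\eta$ and $1+1/\eta$, gives for any fixed $C$
$$C(m+m^d)R_x\le\tfrac12\theta R_x^{1+\eta}+C'(m+m^\sigma).$$
Apply (3) to each $f_Y$, and Lemma 8 to the commutator. We obtain
$$-\langle f,B_xf\rangle_\lambda\le\sum_Y{}'w(Y)\Big(\tfrac12\mathbb E\big[(\theta R_x^{1+\eta}-\mathcal NV_x)|f_Y|^2\big]+C(m+m^\sigma)\|f_Y\|^2\Big).\tag{16}$$
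We have $\theta\le m$, $\ell_Y(x)\ge1$ and
$$\|f_Y\|\,\|D^xf_Y\|\le\ell_Y(x)^{-s}\|f_Y\|^2+\ell_Y(x)^s\|D^xf_Y\|^2.$$
So Lemma 7 bounds the right side of (16) by $C\mathcal E_x(f)$. Summing over $x\in\Lambda$ and using (12) proves (14).

In the one-cell case, use (2) with large $p$ instead of Lemma 7. It bounds the expectation in (16) by $\epsilon\|Df_Y\|^2+C_\epsilon\|f_Y\|^2$. Also $m+m^\sigma\le\epsilon m^{\sigma+1}+C_\epsilon$. Equations (10) and (11) now give (15), after rescaling $\epsilon$. ∎

Decomposing into chaoses and using (13) and Lemma 5, we see that $\mathcal N$ and $B_\Lambda$ extend continuously to $\overline{\mathcal O}$. The operator $\mathbb E+\mathcal N$ is an automorphism of $\overline{\mathcal O}$.

## 4 Transfer

For $g\ge0$ and any $\Lambda\subset\mathbb Z^r$, define $L,A,M$ as in Section 2.2, with $B=gB_\Lambda$. We take the sections $A_N,M_N$ on $\mathcal O_N$. For finite $\Lambda$, these operators belong to the interaction $U=g\sum_{x\in\Lambda}V_x$. For infinite $\Lambda$ this sum need not exist, but the operators do.

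### 4.1 From uniform bounds to convergence

**Lemma 10.** *Suppose that for each $\lambda\in(1,2)$ there are $N_\lambda,C_\lambda$ such that $A_N$ is invertible for $N\ge N_\lambda$, with $\|A_N^{-1}f\|_\lambda\le C_\lambda\|f\|_\lambda$. Then $A$ and $M$ are automorphisms of $\overline{\mathcal O}$. The functional*
$$Z=\mathbb EM^{-1}=\mathbb EA^{-1}$$
*is the only continuous linear functional on $\overline{\mathcal O}$ with $Z(1)=1$ and $ZL=0$. For $N\ge\max(N_{5/4},N_{3/2})$,*
$$|Z_N(f)-Z(f)|\le Ce^{-cN^\tau}\|f\|_{3/2}.$$
*The constants depend only on the local family, the $C_\lambda$ and an upper bound for $g$.*

*Proof.* Let $f\in\overline{\mathcal O}$ and $1<\lambda<\lambda'<2$. For $N\ge\max(N_\lambda,N_{\lambda'})$, put $z_N=A_N^{-1}\Pi_Nf$. The residual is
$$\rho_N:=f-Az_N=(1-\Pi_N)f-(1-\Pi_N)B(1-\Pi_{N-d})z_N.\tag{17}$$
We have $\|z_N\|_{\lambda'}\le C_{\lambda'}\|f\|_{\lambda'}$. Lemma 5 and (13) therefore give
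$$\|\rho_N\|_\lambda\le Ce^{-cN^\tau}\|f\|_{\lambda'}.$$
For $N'\ge N$ we have $A_{N'}(z_{N'}-z_N)=\Pi_{N'}\rho_N$. Hence
$$\|z_{N'}-z_N\|_\lambda\le Ce^{-cN^\tau}\|f\|_{\lambda'}.$$
So $z_N$ converges in $\overline{\mathcal O}$ to a solution of $Az=f$, which depends continuously on $f$.

If $Az=0$, then $A_N\Pi_Nz=\Pi_NA(\Pi_Nz-z)\to0$, and the uniform bound gives $z=0$. Thus $A$ is an automorphism, and so is $M=A(\mathbb E+\mathcal N)^{-1}$. Since $Z_N(f)=\mathbb Ez_N$, the error estimate follows with $\lambda=5/4$ and $\lambda'=3/2$. Finally, the conditions $Z(1)=1$ and $ZL=0$ are together equivalent to $ZA=\mathbb E$. ∎

### 4.2 Arbitrary coupling

**Theorem 1.** *Let $U$ be stable, and use the norms of the one-cell case. Then $1-\delta K_1$ is invertible on $\overline{\mathcal O}$, and*
$$\mathbb E\,(1-\delta K_1)^{-1}f=\frac{\mathbb E[fe^{-U}]}{\mathbb Ee^{-U}}=\nu(f).$$
*There are $N_0,C,c>0$ such that for all $N\ge N_0$ the section $M_N$ is invertible on $\mathcal P_N$, and*
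$$|Z_N(f)-\nu(f)|\le Ce^{-cN^\tau}\|f\|_{3/2},\qquad f\in\overline{\mathcal O}.$$
*In particular, this holds for $U=g\int_\Omega{:}P(\phi){:}$, for every bounded $\Omega$ and every $g>0$.*

*Proof.* Fix $\lambda\in(1,2)$. For $t\in[0,1]$, let $L_t$, $A_{N,t}$ and $\nu_t$ be the objects associated with $tU$. By (15),
$$\langle u,L_tu\rangle_\lambda\ge\tfrac12\langle u,\mathcal Nu\rangle_\lambda-C\|u\|_\lambda^2\ge\|u\|_\lambda^2-C'\|u\|^2.\tag{18}$$
The second inequality holds because $n/2-C\ge1$ for all but finitely many $n$, and the two norms are equivalent on each chaos.

We claim that there is $c>0$ such that $\|A_{N,t}z\|_\lambda\ge c\|z\|_\lambda$ for all large $N$, all $t\in[0,1]$ and all $z\in\mathcal P_N$. Otherwise there are $N_i\to\infty$, $t_i\in[0,1]$ and $z_i\in\mathcal P_{N_i}$ with
$$\|z_i\|_\lambda=1,\qquad f_i:=A_{N_i,t_i}z_i,\qquad\|f_i\|_\lambda\to0.$$
Write $z_i=a_i+u_i$, with $a_i=\mathbb Ez_i$. As in (17),
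$$a_i+L_{t_i}u_i-f_i=t_i(1-\Pi_{N_i})B(1-\Pi_{N_i-d})z_i.$$
Since $\lambda>1$, Lemma 5 and (13) show that the right side tends to zero in $\|\cdot\|_1$. Hence $a_i+L_{t_i}u_i\to0$ in $L^2$.

The densities of all the $\nu_t$ lie between $c\min(1,e^{-U})$ and $C(1+e^{-U})$. In particular they are bounded in $L^2$. Applying $\nu_{t_i}$ and using $\nu_tL_t=0$, we find $a_i\to0$. Thus $L_{t_i}u_i\to0$ in $L^2$. Equation (4) with $h=\arctan u_i$ gives
$$\nu_{t_i}\Big(\frac{|Du_i|^2}{1+u_i^2}\Big)=\nu_{t_i}\big(\arctan(u_i)\,L_{t_i}u_i\big)\longrightarrow0.$$
By the lower bound on the densities, $|Du_i|^2/(1+u_i^2)\to0$ in probability for the Gaussian measure. The $u_i$ are bounded in $L^2$, so $|Du_i|\to0$ in probability.

The normalization $\|z_i\|_\lambda=1$ bounds $\|Du_i\|$ and $\|D^2u_i\|$. The logarithmic Sobolev inequality, applied to $Du_i$, shows that the variables $|Du_i|^2$ are uniformly integrable. Therefore $\|u_i\|\le\|Du_i\|\to0$. Since $\Pi_N$ is orthogonal for $\langle\,,\rangle_\lambda$, Equation (18) gives
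$$\|u_i\|_\lambda^2\le\langle u_i,f_i\rangle_\lambda+C'\|u_i\|^2\longrightarrow0.$$
Together with $a_i\to0$, this contradicts $\|z_i\|_\lambda=1$, and the claim follows.

For fixed large $N$, the $A_{N,t}$ form a norm-continuous path of bounded operators on $\mathcal P_N$, uniformly bounded below. The operator $A_{N,0}=\mathbb E+\mathcal N$ is invertible. By the method of continuity, so is $A_{N,1}$. Lemma 10 now applies. The functional $\nu$ is continuous on $L^2$, is normalized and annihilates the image of $L$. Hence $Z=\nu$. ∎

### 4.3 Infinite volume

For finite $\Lambda$, let $\nu_\Lambda$ be the interacting expectation for $U=g\sum_{x\in\Lambda}V_x$.

**Theorem 2.** *For every local family, and in particular for every $P(\phi)_2$ model, there are $g_0,C,c>0$ such that the following statements hold for $0\le g\le g_0$.*

1. *For every finite or infinite $\Lambda\subset\mathbb Z^r$ and every $N\ge1$, the section $M_N$ is invertible on $\mathcal O_N$. The operator $M=1-\delta K_1$ is invertible on $\overline{\mathcal O}$.*
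2. *The resulting functionals $Z_{\Lambda,N}$ and $Z_\Lambda=\mathbb E(1-\delta K_1)^{-1}$ satisfy*
$$\sup_\Lambda|Z_{\Lambda,N}(f)-Z_\Lambda(f)|\le Ce^{-cN^\tau}\|f\|_{3/2},\qquad f\in\overline{\mathcal O}.$$
3. *$Z_\Lambda$ is the unique normalized continuous solution on $\overline{\mathcal O}$ of the Schwinger–Dyson equations $ZL=0$. For finite $\Lambda$ it equals $\nu_\Lambda$.*
4. *For every increasing sequence of finite sets $\Lambda_i$ with union $\mathbb Z^r$ and every $f\in\overline{\mathcal O}$,*
$$\lim_{i\to\infty}\nu_{\Lambda_i}(f)=Z_{\mathbb Z^r}(f)=\lim_{N\to\infty}Z_{\mathbb Z^r,N}(f).$$

*Proof.* Take $g_0=1/(4C_*)$, with $C_*$ from (14). If $u\in\mathcal O_N$ and $\mathbb Eu=0$, then $\|u\|_\lambda^2\le\langle u,\mathcal Nu\rangle_\lambda$. So (14) gives
$$\langle u,(1-\mathbb E)\Pi_NLu\rangle_\lambda=\langle u,Lu\rangle_\lambda\ge\tfrac12\langle u,\mathcal Nu\rangle_\lambda\ge\tfrac12\|u\|_\lambda^2.$$
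By (13), the operator $(1-\mathbb E)\Pi_NL$ is bounded on the mean-zero part of $\mathcal O_N$. By the Lax–Milgram lemma it is invertible there, and its inverse has norm at most $2$.

Write $z=a+u$ with $\mathbb Eu=0$. The equation $A_Nz=f$ is equivalent to
$$(1-\mathbb E)\Pi_NLu=(1-\mathbb E)f,\qquad a=\mathbb Ef-g\,\mathbb EB_\Lambda u.$$
It therefore has a unique solution, and $\|u\|_\lambda\le2\|f\|_\lambda$. Since $\mathbb EB_xu=\langle\mathcal NV_x,u\rangle$, we have $\mathbb EB_\Lambda u=\mathbb EB_\Lambda\Pi_du$. Equation (13), used in degree $d$, gives $|a|\le C\|f\|_\lambda$.

Thus $A_N^{-1}$ is bounded uniformly in $N$, $\Lambda$, $\lambda$ and $g\le g_0$. Lemma 10 proves the first two statements and the uniqueness in the third. For finite $\Lambda$, Hölder's inequality gives $e^{-U}\in L^p$ for all $p<\infty$. So $\nu_\Lambda$ is continuous and satisfies (4), and it equals $Z_\Lambda$.

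Finally, fix $N$. By Lemma 9, the sections $A_N$ for $\Lambda_i$ converge strongly to the section for $\mathbb Z^r$. Their inverses are uniformly bounded, so they also converge strongly. Hence $Z_{\Lambda_i,N}(f)\to Z_{\mathbb Z^r,N}(f)$. The uniform estimate in the second statement lets us exchange the limits in $i$ and $N$. ∎

**Remark 2.** For $f=\phi(h_1)\cdots\phi(h_n)$, the left side in the last statement is the usual definition of the infinite-volume Schwinger function with free boundary conditions. Its existence at weak coupling is due to Glimm, Jaffe and Spencer [GJS]. We have not used their result.

### 4.4 Minimal model

We return to the setting of [DJP], which allows zero modes, ghosts and antifields. Let $V=H\oplus\operatorname{Im}Q\oplus\mathsf C$ be a Hodge decomposition of a finite-dimensional real dg odd symplectic space, with respective coordinates $\alpha,\beta,\gamma$. Write $\gamma=(x,\psi)$, with $x$ even and $\psi$ odd. The BV Laplacian splits as $\Delta'+\Delta''$. Here $\Delta'$ acts on $\alpha$, and each term of $\Delta''$ contains one derivative in $\beta$ and one in $\gamma$.

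Let $S=S_{\rm free}(\gamma)+S_{\rm int}$ be a solution of the quantum master equation which is polynomial in the coordinates and in $\hbar$. Fix a number $\hbar>0$ and assume the following.

* In suitable coordinates, $S_{\rm free}/\hbar=-\frac12|x|^2+q(\psi)$.
* The polynomial $U(x)=-\hbar^{-1}S_{\rm int}|_{\alpha=\beta=\psi=0}$ is stable. By Lemma 2, a positive leading part suffices.

For a polynomial $F$ on $V$, put
$$JF=\int d\psi\;\Big(F\,e^{\,q(\psi)+S_{\rm int}/\hbar+U}\Big)\Big|_{\beta=0}.$$
The exponent lies in the ideal generated by $\alpha,\beta,\psi$. So $JF$ is a power series in $\alpha$ whose coefficients are polynomials in $x$, each given by a finite algebraic computation. The integral $\int_{\mathsf C}Fe^{S/\hbar}$ converges coefficientwise in $\alpha$.

**Theorem 3.** *Suppose that $\int_{\mathsf C}e^{S/\hbar}$ is nonzero at $\alpha=0$. Define series $W$ and, for large $N$, $W_N$, both without constant term, by*
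$$e^{W/\hbar}=\frac{\int_{\mathsf C}e^{S/\hbar}}{\int_{\mathsf C}e^{S/\hbar}\big|_{\alpha=0}},\qquad e^{W_N/\hbar}=\frac{Z_N(J1)}{Z_N(J1)|_{\alpha=0}}.$$
*Then $W$ solves the quantum master equation on $H$ at the given value of $\hbar$, and every coefficient of $W_N-W$ is $O(e^{-cN^\tau})$. Likewise, $Z_N(JF)/Z_N(J1)$ converges coefficientwise, at this rate, to the normalized effective observable of $F$.*

*Proof.* Up to a nonzero factor independent of $F$ and $\alpha$, the integral $\int_{\mathsf C}Fe^{S/\hbar}$ equals $\nu(JF)$. Apply Theorem 1 to each coefficient of $JF$. Every coefficient of the logarithm or of the quotient is a polynomial in finitely many such coefficients and in the inverse of the nonzero constant term. This proves the estimates.

For the master equation, $\Delta e^{S/\hbar}=0$ gives $\Delta'\int_{\mathsf C}e^{S/\hbar}=-\int_{\mathsf C}\Delta''e^{S/\hbar}$. The last integrand is a sum of $\gamma$-derivatives of functions whose coefficients are polynomials times $e^{-|x|^2/2-U}$. Its integral therefore vanishes. ∎

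**Remark 3.** We have inverted $1-\delta K_1$ on bosonic observables without antifields, which is all that the path integral requires. We make no claim about its inverse on the rest of the BV complex. The infinite-volume theorem requires weak coupling, and models which need more than Wick renormalization, such as $\phi^4_3$, are not covered. The exponent is $\tau=1/(d^2+d+1)$ in the examples of Lemma 2, and we have not optimized it.

## 5 Related works

### 5.1 Doubek, Jurčo & Pulmann, Johnson-Freyd

The two successive perturbations and their identification with the formal BV integral are taken from [DJP], where earlier work of Albert, Costello, Gwilliam, Mnev and others is discussed. Recent developments of the formal theory include [CM, JPZ]. Johnson-Freyd [JF] applies the HPL to convergent finite-dimensional integrals in a different way, reducing them to finitely many integrals which depend on the contour. In our construction no interacting integral is needed as input, and the limit selects the real contour.

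### 5.2 Konosu & Okawa, Fiol, Gijón & Lejarza Alonso

The idea of inverting the HPL operator nonperturbatively by truncation is due to Konosu and Okawa [KO]. For the even quartic integral, the same linear system appears in Bender, Cooper and Simmons [BCS]. Its convergence is treated by García, Guralnik and Guralnik [GGG], and proved for all moments and all positive couplings by Fiol, Gijón and Lejarza Alonso [FGL]. These arguments rely on a three-term recurrence. The principle behind Lemma 1, that truncation suppresses the dominant solution of a recurrence, is the one used in [GGG].

### 5.3 Other treatments of the Schwinger–Dyson equations

Bender, Karapoulitidis and Klevansky [BKK] found that truncating *connected* functions can give incorrect limits in zero dimensions. Guralnik and collaborators developed a Galerkin method for the generating functional and conjectured its convergence in field theory [Gu]. Theorems 1 and 2 prove a statement of this kind for a different choice of trial and test spaces.

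Ivanov, Petrina and Rebenko [IPR] studied the equations for coefficient functions in two dimensions, and solved certain approximate equations in infinite volume. Petrina and Rebenko also proposed a projection-iteration method for such equations [PR]; we have not been able to compare that paper in detail. Manolessou [Ma] studied the $\phi^4$ equations at small coupling by a fixed-point method.

### 5.4 Nelson, Gross, Glimm, Jaffe & Spencer

The measures in our field-theoretic examples are classical [Si, GJ, GJS]. Lemma 2 adapts Nelson's stability argument, and (2) is the usual way of deriving semiboundedness from [Gr]. The operator $-L$ is a Langevin generator, and commuting derivatives through it is familiar from the work of Bakry–Émery and Helffer–Sjöstrand. Studying weakly interacting generators in spaces of quasi-local functions goes back to Holley and Stroock [HS] and Minlos [Mi].

Deducing Galerkin stability from a Gårding inequality and uniqueness is standard in numerical analysis [Sch]. In Theorem 1, uniform integrability replaces the usual compactness. Hermite methods for Langevin generators in finite dimensions are analysed in [APV, RS]. The new ingredient here is the energy estimate for the weights of Definition 4. It treats interactions of any degree in the continuum, uniformly in both the truncation and the volume.
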